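# Proof of Double-$q$ Order in a Site-Random Heisenberg Model with Weak Interlayer Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the layered site-random Heisenberg model of Sr(Fe$_{1-x}$Mn$_x$)O$_2$, whose double-$\boldsymbol q$ phase has so far been supported by simulations and mean-field theory. We determine its low-temperature ordering pattern rigorously when the ratio $\epsilon$ of interlayer to intralayer exchange is small. The wave vectors $(\pi\pi\pi)$ and $(\pi\pi0)$ coexist in a window of Mn concentrations $p$ around $p_*=1-1/\sqrt2$. As $\epsilon\to0$, the angle between adjacent layers obeys $\cos\theta=2\pi(p-p_*)/[\epsilon\ln(1/\epsilon)]$. For isotropic spins we prove this for the correlation function, uniformly in the lattice size. With an arbitrarily weak biaxial anisotropy we prove that both Bragg peaks persist in the thermodynamic limit, at fixed small $\epsilon$ and positive temperature.

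## 1. Introduction

Replacing Fe by Mn changes the magnetic order of the layered oxide SrFeO$_2$. The pure compound orders at $(\pi\pi\pi)$, whereas neutron diffraction on Sr(Fe$_{0.7}$Mn$_{0.3}$)O$_2$ shows reflections at both $(\pi\pi\pi)$ and $(\pi\pi0)$ [1, 2].

Tamura and Kawashima [1] described this compound by a classical Heisenberg model in which the sign of each interlayer bond is fixed by the ions it joins. Their simulations, at one concentration and for $L\le24$, showed a double-$\boldsymbol q$ phase in which the staggered magnetization alternates between two directions from layer to layer. Tamura et al. [2] extended the simulations to the whole phase diagram and named this phase the random fan-out state. They also gave a mean-field theory, and they attributed the alternation to the correlation between consecutive interlayer bonds.

That random exchange favors noncollinear spins is known from the perturbative arguments of Henley [3] and Slonczewski [4]. The closest rigorous results concern the XY model in a weak uniaxial random field. Crawford [5] proved order perpendicular to the field in three dimensions, and Crawford and Ruszel [6] proved it in two. We take from them the fluctuation field, the logarithmically corrected length scale, and the strategy of a coarse-grained Peierls argument. Their theorems do not apply here, because the spins have three components and the random field on a layer is produced by its fluctuating neighbors. We know of no proof of double-$\boldsymbol q$ order in the site-random model at any coupling.

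Our aim is to give such a proof at weak interlayer coupling, and to find the angle and the phase boundaries exactly in that limit.

## 2. Model

Unit vectors $s_x\in\mathbb R^3$ occupy the sites $x=(r,z)$ of a periodic cubic lattice with $N=L^3$ sites and even $L$. Each site independently holds Mn with probability $p$ and Fe otherwise. The Hamiltonian is

$$
\mathcal H=\sum_{\langle x,y\rangle_{ab}}s_x\cdot s_y-\epsilon\sum_xJ_x\,s_x\cdot s_{x+e_3}+\delta\kappa\sum_x\mathcal A(s_x).\tag{1}
$$

Here $J_x=-1$ if both $x$ and $x+e_3$ hold Fe, and $J_x=1$ otherwise. The simulations of [1] used $\epsilon=1$, $\delta=0$ and a fixed number of Mn ions. We define

$$
g=\frac{\ln(1/\epsilon)}{2\pi},\qquad \kappa=\epsilon^2g,\qquad \tau=\frac{p-p_*}{\epsilon g},\qquad p_*=1-\frac1{\sqrt2}.
$$

The anisotropy is $\mathcal A(s)=4\sqrt2\,[(s^2)^2+2(s^3)^2]$, where superscripts inside parentheses label components. Its strength $\delta\ge0$ is measured in units of $\kappa$, which will be the energy scale of the double-$\boldsymbol q$ order. It has a single easy axis, so it favors collinear states.

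The mean of $J_x$ is $\bar J=1-2(1-p)^2$. Its variance is $4(1-p)^2[1-(1-p)^2]$, and its covariance with $J_{x+e_3}$ is $4p(1-p)^3$. For bounded $\tau$, up to errors $O(\epsilon g)$,

$$
\frac{\epsilon\bar J}{\kappa}=2\sqrt2\,\tau,\qquad \operatorname{Var}J_x=1,\qquad \operatorname{Cov}(J_x,J_{x+e_3})=c:=\sqrt2-1.\tag{2}
$$

Bonds in different columns are independent.

We write $\langle\cdot\rangle$ for the thermal average at temperature $T>0$ and $\mathbb E$ for the average over ions. The correlation function and the structure factor are

$$
G(y)=\frac1N\sum_x\mathbb E\langle s_x\cdot s_{x+y}\rangle,\qquad S(\boldsymbol q)=\sum_yG(y)e^{i\boldsymbol q\cdot y}.
$$

We work with the staggered spins $\sigma_x=(-1)^{r_1+r_2}s_x$.

## 3. Analytical Results

### 3.1. Ordering pattern

Define $\theta\in[0,\pi]$ by

$$
\cos\theta=\operatorname{sgn}(\tau)\min(1,|\tau|+\delta).\tag{3}
$$

A *pattern* is a sequence $n_z=M_C+(-1)^zM_G$, where $M_C\perp M_G$, $|M_C|=\cos(\theta/2)$ and $|M_G|=\sin(\theta/2)$. Consecutive terms are unit vectors at angle $\theta$.

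For $\delta>0$ and $\tau\ne0$ we also require the longer of the two vectors to lie along spin axis 1 and the shorter along axis 2. There are then at most four patterns, and each is determined by any one of its terms. They are mapped onto one another by the reflections of $s^1$ and $s^2$, which are symmetries of $\mathcal H$.

**Theorem 1 (isotropic spins).** *Let $\delta=0$, and let $\epsilon\to0$ with $T/\epsilon^2\to0$. For every fixed $y\in\mathbb Z^3$,*

$$
G(y)-(-1)^{y_1+y_2}\Big[\cos^2\frac\theta2+(-1)^{y_3}\sin^2\frac\theta2\Big]\to0,
$$

*uniformly in $p\in[0,1]$ and in $L\ge40\kappa^{-1/2}$.*

The $G(y)$ are the Fourier coefficients of the probability distribution $S(\boldsymbol q)/N$. At fixed $\tau$, therefore, the intensity integrated over a fixed small neighborhood of $(\pi\pi0)$ tends to $\cos^2(\theta/2)$, and that around $(\pi\pi\pi)$ tends to $\sin^2(\theta/2)$. Both are positive exactly when $|\tau|<1$.

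**Theorem 2 (long-range order).** *Fix $\delta>0$ and $\tau\neq0$ with $|\tau|+\delta\ne1$. For every $\alpha>0$ there are $\epsilon_0,t_0>0$ such that, for $\epsilon<\epsilon_0$ and $0<T\le t_0\epsilon^2$,*

$$
\limsup_{L\to\infty}\ \mathbb E\Big\langle\min_n\frac1N\sum_x|\sigma_x-n_z|^2\Big\rangle\le\alpha,
$$

*where the minimum is over patterns. Consequently, every limit point of $S(\pi\pi0)/N$ lies within $2\sqrt\alpha$ of $\cos^2(\theta/2)$, and every limit point of $S(\pi\pi\pi)/N$ lies within $2\sqrt\alpha$ of $\sin^2(\theta/2)$.*

For $|\tau|+\delta<1$ this is double-$\boldsymbol q$ long-range order. The second assertion follows from the first, because the amplitudes of a pattern at the two wave vectors are $M_C$ and $M_G$.

In the proofs $\epsilon$ is small. Unless stated otherwise, $\tau$ is bounded, and either $\delta=0$ or the hypotheses of Theorem 2 hold. Constants $C$ do not depend on $\epsilon$, $T$, $L$ or the ions. For $\delta=0$ they depend on $\tau$ only through its bound.

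### 3.2. Effective energy

We first introduce the potential that will emerge from the disorder. Put $P(m,m')=m'-(m\cdot m')m$ and

$$
V(m,m')=\sqrt2\,(m\cdot m'-\tau)^2+\frac\delta2[\mathcal A(m)+\mathcal A(m')].
$$

For three unit vectors let $t_\pm=m\cdot m_\pm$ and $P_\pm=P(m,m_\pm)$, and define

$$
W(m_-,m,m_+)=\frac12\sum_\pm V(m,m_\pm)-\min V+\frac c2|P_+-P_-|^2.\tag{4}
$$

**Lemma 1.** *$W$ is nonnegative and vanishes on three consecutive terms of any pattern. For $\delta=0$,*

$$
(t_+-\cos\theta)^2+|m_+-m_-|^2\le CW.
$$

*For $\delta>0$, the squared distance from $(m_-,m,m_+)$ to the nearest pattern is at most $CW$.*

*Proof.* For $\delta=0$, $\cos\theta$ is the point of $[-1,1]$ nearest to $\tau$. Hence $V-\min V\ge\sqrt2(m\cdot m'-\cos\theta)^2$. The claim follows from $|m_+-m_-|^2=(t_+-t_-)^2+|P_+-P_-|^2$.

For $\delta>0$ we may take $\tau>0$, replacing $m'$ by $-m'$ if necessary. Write $m,m'=X\pm Y$ and $t=m\cdot m'$. Then $X\perp Y$, $|X|^2=(1+t)/2$ and $|Y|^2=(1-t)/2$. Let $\gamma$ be the squared cosine of the angle between $X$ and axis 1. The corresponding quantity for $Y$ is at most $1-\gamma$. For $t\ge0$ this gives

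$$
V\ge\phi(t)+4\sqrt2\,\delta\big[t(1-\gamma)+(X^3)^2+(Y^3)^2\big],\qquad \phi(t)=\sqrt2(t-\tau)^2+2\sqrt2\,\delta(1-|t|).
$$

For $t<0$, exchanging $X$ and $Y$ gives $V\ge\phi(t)$. The unique minimum of $\phi$ on $[-1,1]$ is at $\cos\theta$, and the patterns attain $V=\phi(\cos\theta)$.

The bracket controls quadratically the deviation of $X$ from axis 1 and of $Y$ from the 12-plane. If $\tau+\delta<1$, then $\phi$ controls $(t-\cos\theta)^2$. If $\tau+\delta>1$, it controls $1-t=2|Y|^2$. Thus $V-\min V$ grows quadratically away from the patterns. When $W$ is small, the two pairs in (4) are close to the same pattern, since they share $m$. ∎

**Scales and blocks.** Set

$$
\eta=g^{-1/4},\qquad R=\lceil\kappa^{-1/2}\rceil,\qquad \ell=\lceil\eta R\rceil.
$$

Cut every layer by the same grid into rectangles with sides between $R$ and $2R$. We call them *blocks*. A block has of order $1/\kappa$ sites. Distances between blocks are measured in the maximum norm on the three-dimensional lattice of blocks. Blocks at distance 1 are *adjacent*, and $B^+$ is the union of $B$ and its 26 neighbors. Similarly, $\mathcal N_x$ consists of $x$ and its 26 neighboring sites.

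For a quantity defined on sites or blocks, an argument such as $(B)$ denotes its sum over that set. The symbols $\nabla_\mu$ ($\mu=1,2$) and $\Delta$ denote the forward differences and the Laplacian within a layer. We put $I_x=\sum_\mu|\nabla_\mu\sigma_x|^2$.

**Fluctuation field.** The potential kernel of the square lattice satisfies $\Delta a=\mathbf 1_{\{0\}}$ and $a(r)=(2\pi)^{-1}\ln|r|+a_0+O(|r|^{-2})$ [7, Theorem 4.4.4]. Let $\psi$ be smooth, equal to 1 on $[0,1/2]$ and to 0 on $[1,\infty)$. Define

$$
K(r)=\psi(|r|/\ell)\Big[\frac{\ln\ell}{2\pi}+a_0-a(r)\Big],\qquad K'=\mathbf 1_{\{0\}}+\Delta K.
$$

Both kernels vanish for $|r|>\ell+1$. The expansion of $a$ gives $|K'|\le C\ell^{-2}$, $\|K\|_2\le C\ell$ and $\|\nabla K\|_1\le C\ell$. Summation by parts and lattice symmetry give

$$
2\|\nabla_\mu K\|_2^2=K(0)-\sum_rK(r)K'(r)=g+O(\ln g).\tag{5}
$$

With $\tilde J=J-\bar J$ and convolution within each layer, put

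$$
u=\epsilon K*\tilde J,\qquad \rho=\epsilon K'*\tilde J,\qquad F_\mu=\nabla_\mu u.
$$

Then $\epsilon\tilde J=-\Delta u+\rho$. These fields are sums of independent, bounded, centered variables, so for every $p$

$$
\mathbb EF_\mu^4\le C\kappa^2,\qquad \mathbb Eu^4\le Cg^{-3},\qquad \mathbb E\rho^2\le C\eta^2\kappa^2.\tag{6}
$$

We also need

$$
\omega_x=\kappa+\sum_\mu[F_\mu(x)^2+F_\mu(x-e_3)^2],\qquad \hat u_x=|u(x)|+|u(x-e_3)|,
$$

$$
b_x=\sum_{y\in\mathcal N_x}\big[\omega_x\min(1,\hat u_y^2)+\kappa\hat u_y^2\big].
$$

Let $f$ denote any of the six fields

$$
F_\mu(x)^2-\frac\kappa2,\qquad F_\mu(x-e_3)^2-\frac\kappa2,\qquad F_\mu(x)F_\mu(x-e_3)-\frac{c\kappa}2.
$$

The next lemma collects all the errors due to the disorder into one weight per block.

**Lemma 2.** *There are weights $w_B\ge\eta+|\rho|(B)+b(B)$, depending only on the ions, with the following properties.*

*(a) For every $f$ and every function $\Phi$ on $B$ with $|\Phi|\le1$, $\ \big|\sum_{x\in B}f_x\Phi_x\big|\le\eta\|\nabla\Phi\|_2^2+w_B$.*

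*(b) $\mathbb Ew_B\le C\eta$.*

*(c) For every $\lambda>0$, if $\epsilon$ is small enough, then $\mathbb Ee^{\lambda w(\mathcal S)}\le2^{|\mathcal S|}$ for every set $\mathcal S$ of blocks.*

*Proof.* Define

$$
w_B=\eta+|\rho|(B)+b(B)+\sum_f\sup_{|\Phi|\le1}\Big\{\Big|\sum_{x\in B}f_x\Phi_x\Big|-\eta\|\nabla\Phi\|_2^2\Big\}.
$$

Then (a) holds. By (6), $|\rho|(B)$ and $b(B)$ have means at most $C\eta$.

To bound the suprema, divide $B$ into rectangles $Q$ with sides between $\ell$ and $2\ell$. The Poincaré inequality on each $Q$ gives

$$
\Big|\sum_Bf\Phi\Big|\le\sum_Q|f(Q)|+C\ell\|f\|_2\|\nabla\Phi\|_2.
$$

Each supremum is therefore at most $\sum_Q|f(Q)|+C\ell^2\|f\|_2^2/\eta$. The last term has mean at most $C\eta$ by (6).

Up to a constant, $f(Q)$ is a bilinear form in $\tilde J$. Its matrix $M$, indexed by columns, is positive semidefinite, with $\operatorname{tr}M\le C\kappa\ell^2$ and $\|M\|\le\epsilon^2\|\nabla K\|_1^2\le C\epsilon^2\ell^2$. Independence of the columns gives

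$$
\operatorname{Var}f(Q)\le C\operatorname{tr}M^2\le C\kappa^2\ell^4/g.
$$

By (2) and (5), $|\mathbb Ef(Q)|\le C\kappa\ell^2\ln g/g$. Summing over $Q$ proves (b).

For (c), use $|\rho|\le\kappa+\rho^2/\kappa$ and bound each supremum by $|f|(B)$. Then $w_B$ is at most a constant plus a bounded number of forms $\sum F_\mu^2$, $\kappa\sum u^2$ and $\kappa^{-1}\sum\rho^2$, each summed over a block. Each form involves one layer of independent bonds. Its matrix $M\ge0$ has bounded trace, and $\|M\|\to0$ as $\epsilon\to0$. For $F_\mu$ this is because $\epsilon\ell\to0$, and for the other two forms the trace itself tends to zero.

Gaussian linearization and Hoeffding's bound $\mathbb Ee^{s\tilde J_x}\le e^{s^2/2}$ give

$$
\mathbb Ee^{\lambda(\tilde J,M\tilde J)}\le\det(1-2\lambda M)^{-1/2}.
$$

So every fixed exponential moment of $w_B$ stays bounded as $\epsilon\to0$. Together with (b), this implies $\mathbb Ee^{\lambda w_B}\to1$ for every $\lambda$, uniformly in $B$. Finally, $w_B$ depends only on ions within a bounded number of blocks of $B$. Splitting $\mathcal S$ into a bounded number of independent families and applying Hölder's inequality gives (c). ∎

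**Rewriting the Hamiltonian.** Let $t_x^\pm=\sigma_x\cdot\sigma_{x\pm e_3}$. For a given $\mu$, let $\bar\sigma_x=(\sigma_x+\sigma_{x+e_\mu})/2$. We have the exact identities

$$
\nabla_\mu t_x^+=\nabla_\mu\sigma_x\cdot\bar\sigma_{x+e_3}+\bar\sigma_x\cdot\nabla_\mu\sigma_{x+e_3},\qquad \nabla_\mu\sigma_x\cdot\bar\sigma_x=0.
$$

Define

$$
A_\mu(x)=F_\mu(x)P(\bar\sigma_x,\bar\sigma_{x+e_3})+F_\mu(x-e_3)P(\bar\sigma_x,\bar\sigma_{x-e_3}),
$$

so that $|A_\mu(x)|^2\le C\omega_x$. Substituting $\epsilon\tilde J=-\Delta u+\rho$ in (1) and summing by parts gives $\mathcal H=-2N+\kappa e_*N+\sum_xh_x$, where $e_*=\min V-\sqrt2(1+\tau^2)$ and

$$
\begin{aligned}
h_x={}&\tfrac12I_x-\sum_\mu\nabla_\mu\sigma_x\cdot A_\mu(x)-\rho_xt_x^+-\tfrac12\epsilon\bar J(t_x^++t_x^-)\\
&+\tfrac14\delta\kappa\big[\mathcal A(\sigma_{x-e_3})+2\mathcal A(\sigma_x)+\mathcal A(\sigma_{x+e_3})\big]-\kappa e_*.
\end{aligned}\tag{7}
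$$

We compare $h_x$ with the nonnegative effective energy

$$
\mathcal E_x=\frac12\sum_\mu|\nabla_\mu\sigma_x-A_\mu(x)|^2+\kappa W(\sigma_{x-e_3},\sigma_x,\sigma_{x+e_3}).
$$

Both depend only on the spins in $\mathcal N_x$.

**Lemma 3.** *For every spin configuration and every block,*

$$
I(B)\le4\mathcal E(B)+C+Cw_B,\qquad |h(B)-\mathcal E(B)|\le C\eta\,\mathcal E(B^+)+Cw(B^+).
$$

*Proof.* Lemma 2(a) with $\Phi=1$ gives $\omega(B)\le C+Cw_B$, and the first bound follows.

For the second, complete the square in (7). This leaves $-\frac12\sum_\mu|A_\mu|^2$, which is a sum of products $FF$ multiplied by bounded Lipschitz functions of the spins. By Lemma 2(a) we may replace the products by $\kappa/2$ or $c\kappa/2$, with total error at most $C\eta I(B^+)+Cw_B$. Replacing $\bar\sigma$ by $\sigma$ then costs at most $C\sqrt\kappa\,[1+I(B^+)]$. Since $1+c=\sqrt2$, the result at each site is

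$$
-\frac\kappa2\big(|P_+|^2+|P_-|^2+2cP_+\cdot P_-\big)=-\frac{\kappa}{\sqrt2}\sum_\pm(1-t_\pm^2)+\frac{c\kappa}2|P_+-P_-|^2.
$$

By (2), this combines with the $\bar J$ term, the anisotropy and $-\kappa e_*$ to give $\kappa W+O(\kappa\epsilon g)$. The $\rho$ term contributes at most $w_B$. Now use the first bound and $w_B\ge\eta$. ∎

### 3.3. Comparison configurations

We need to insert a pattern into part of a given configuration at controlled cost. For a pattern $n$ put

$$
m_x(\sigma,n)=\omega_x\sum_{y\in\mathcal N_x}|\sigma_y-n_{z(y)}|^2.
$$

**Lemma 4.** *Let $\sigma$ be a configuration, $n$ a pattern and $X$ a set of sites. Let $0\le\chi\le1$ satisfy $|\nabla_\mu\chi|\le1/R$. Let $X'$ be the set of $x\in X$ for which $\chi$ does not vanish identically on $\mathcal N_x$. There is a configuration $\sigma'$, equal to $\sigma$ wherever $\chi=1$, such that*

$$
\mathcal E(X;\sigma')\le Cb(X)+C\sum_{x\in X'}\big[\mathcal E_x(\sigma)+m_x(\sigma,n)\big].
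$$

*Proof.* Define

$$
v_x=u(x)P(n_z,n_{z+1})+u(x-e_3)P(n_z,n_{z-1}).
$$

Then $v_x\perp n_z$ and $|v_x|\le\hat u_x$. Moreover, $\nabla_\mu v$ is the value of $A_\mu$ in the configuration $n$. For every configuration $\sigma$ we therefore have

$$
|A_\mu(x)-\nabla_\mu v_x|^2+\kappa W(\sigma_{x-e_3},\sigma_x,\sigma_{x+e_3})\le Cm_x(\sigma,n).\tag{8}
$$

Here we used that $W$ is smooth and has a zero minimum at $n$.

Put $Y=\chi\sigma+(1-\chi)(n+v)$. This vector may vanish, so we return it to the sphere by the averaged projection of Hardt, Kinderlehrer and Lin [8]. For $|o|\le1/4$, let $\Pi_o(Y)$ be the point where the ray from $o$ through $Y$ meets the unit sphere. It is a smooth function of $(Y-o)/|Y-o|$ and fixes unit vectors. Hence

$$
|\Pi_o(Y')-\Pi_o(Y)|\le C\frac{|Y'-Y|}{|Y-o|},\qquad |\Pi_o(Y)-n_z|\le C\xi(Y),
$$

where $\xi(Y)=\min(1,|Y-n_z|)$. For any $U\perp n_z$ we also have

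$$
|\Pi_o(Y')-\Pi_o(Y)-U|\le C\Big(1+\frac1{|Y-o|}\Big)\Big[|Y'-Y-U|+|U|\big(\xi(Y)+\xi(Y')\big)\Big].\tag{9}
$$

If $Y$ and $Y'$ are both within $1/4$ of $n_z$, this follows from Taylor's formula, because the derivative of $\Pi_o$ at $n_z$ fixes $U$. Otherwise $\xi(Y)+\xi(Y')\ge1/4$, and it follows from the preceding Lipschitz bound.

Set $\sigma'_x=\Pi_o(Y_x)$ and apply (9) to each in-plane bond with $U=\nabla_\mu v_x$. We have

$$
\nabla_\mu(Y-v)_x=\chi_x\nabla_\mu(\sigma-v)_x+(\nabla_\mu\chi_x)(\sigma-n-v)_{x+e_\mu},
$$

$$
\xi(Y_x)\le\chi_x|\sigma_x-n_z|+\min(1,\hat u_x).
$$

By (8), $|\nabla_\mu(\sigma-v)_x|^2\le4\mathcal E_x(\sigma)+Cm_x(\sigma,n)$. In three dimensions the average of $|Y-o|^{-2}$ over the ball $|o|\le1/4$ is bounded uniformly in $Y$. So the averages over $o$ of $|\nabla_\mu(\sigma'-v)_x|^2$ and of $m_x(\sigma',n)$ are both at most

$$
Cb_x+C\,\mathbf 1_{x\in X'}\big[\mathcal E_x(\sigma)+m_x(\sigma,n)\big].
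$$

Applying (8) to $\sigma'$ gives the same bound for the average of $\mathcal E_x(\sigma')$. Sum over $X$ and choose an $o$ for which the sum does not exceed its average. ∎

Thermal fluctuations are handled as follows. Let $Z_X$ be the partition function of the spins in a set $X$ with all other spins fixed, using the normalized measure on each sphere. Restrict each spin to within $\epsilon^2$ of a minimizing configuration. Each such cap has measure $\epsilon^4/4$, and the energy rises by at most $C\epsilon^2$ per site. Thus

$$
-T\ln Z_X\le\min_X\mathcal H+\vartheta\kappa|X|,\qquad \vartheta=C\big(g^{-1}+T/\epsilon^2\big).\tag{10}
$$

### 3.4. Isotropic spins: proof of Theorem 1

The entropy relative to the normalized measure is nonpositive. So (10) gives

$$
\langle\mathcal H\rangle\le\min\mathcal H+\vartheta\kappa N.\tag{11}
$$

First let $|\tau|\le\tau_0$. Lemma 4 with $\chi=0$ and Lemma 3 give $\min\sum_xh_x\le C\sum_Bw_B$. Lemma 3 also gives $\sum_xh_x\ge\frac12\sum_x\mathcal E_x-C\sum_Bw_B$. There are at most $\kappa N$ blocks. By (11) and Lemma 2(b),

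$$
\frac1N\sum_x\mathbb E\langle\mathcal E_x\rangle\le C\kappa\big(\eta+T/\epsilon^2\big).
$$

By Lemmas 1 and 3, the averages of

$$
(t_x^+-\cos\theta)^2,\qquad |\sigma_{x+e_3}-\sigma_{x-e_3}|^2,\qquad I_x
$$

all tend to zero. The site $x+y$ can be joined to $x$ or to $x+e_3$, according to the parity of $y_3$, by a fixed number of in-plane steps and double steps along $e_3$. Hence the average of $\sigma_x\cdot\sigma_{x+y}$ approaches $1$ for even $y_3$ and $\cos\theta$ for odd $y_3$. This is the claim.

Now let $|\tau|>\tau_0\ge1$. The identity (7) holds for every $p$ and implies

$$
\mathcal H+2N\ge\sum_x\big[\tfrac14I_x-C\omega_x-|\rho_x|-\epsilon\bar Jt_x^+\big].
$$

A collinear configuration with $t_x^+=\operatorname{sgn}\tau$ has mean energy $-2N-\epsilon|\bar J|N$. By (6) and (11), the average of

$$
\tfrac14I_x+\epsilon|\bar J|\,[1-\operatorname{sgn}(\tau)t_x^+]
$$

is at most $C\kappa$, with $C$ independent of $p$. Since $\epsilon|\bar J|\ge\sqrt2|\tau|\kappa$, the error in $G(y)$ is at most $C_y(\tau_0^{-1/2}+\sqrt\kappa)$. Letting $\epsilon\to0$ and then $\tau_0\to\infty$ completes the proof. ∎

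### 3.5. Long-range order: proof of Theorem 2

Put $D_B=\mathcal E(B)+w_B$ and fix a small $\zeta>0$. A block is *bad* if $D_B>\zeta$. It is *regular* if $B^+$ contains no bad block. The constants $C$ below do not depend on $\zeta$ or on the width $k$ introduced later.

**Lemma 5.** *Each regular block $B$ has a pattern $n$, called its label, such that*

$$
\kappa\sum_{x\in B^+}|\sigma_x-n_z|^2+\sum_{x\in B}m_x(\sigma,n)\le CD(B^+).
$$

*Adjacent regular blocks have the same label.*

*Proof.* Lemma 3 gives $I(B^+)\le C$. Let $Q$ be the projection of $B^+$ on the plane, and let $\Sigma(r)$ be the triple of spins of $B^+$ above $r\in Q$. If $d(r)$ is its distance to the nearest pattern, Lemma 1 gives $\kappa\sum_Qd^2\le C\mathcal E(B^+)$.

Let $4d_0$ be the least distance between two patterns. Put $Q_n=\{r:|\Sigma(r)-n|\le d_0\}$, and let $Q_0$ be the set of remaining points. Then $\kappa|Q_0|\le C\mathcal E(B^+)\le C\zeta$. For small $\zeta$, some $Q_n$ therefore contains a fifth of $Q$.

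For this $n$ define $\varphi=\min\{1,(|\Sigma-n|/d_0-1)_+\}$. It equals 0 on $Q_n$ and 1 on every other $Q_{n'}$. A bond with $\nabla\varphi\ne0$ either touches $Q_0$ or has $|\nabla\Sigma|\ge2d_0$. The Cauchy–Schwarz inequality and $I(B^+)\le C$ give $\|\nabla\varphi\|_1\le C(|Q_0|^{1/2}+1)$.

Since $\varphi$ vanishes on a fifth of $Q$, the planar isoperimetric inequality applied to its level sets gives $\|\varphi\|_2\le C\|\nabla\varphi\|_1$. Hence $|Q\setminus Q_n|\le C(|Q_0|+1)$. As $\kappa\le w_B$, this proves the bound on the first sum.

The bound on the second sum follows from Lemma 2(a), with $\Phi_x$ proportional to $\sum_{y\in\mathcal N_x}|\sigma_y-n_{z(y)}|^2$, because $\eta I(B^+)\le Cw_B$. Finally, the labels of adjacent regular blocks are within mean-square distance $C\zeta$ of each other on a common block. For small $\zeta$ they coincide. ∎

For a set $\Gamma$ of blocks, let $\Gamma_j$ be the set of blocks within distance $j$ of it. Let $k$ be a large integer, chosen below. A *contour* is a connected component of the $k$-neighborhood of the bad blocks. Its *core* is the set of bad blocks in it. If $\Gamma$ is a union of cores, then $\Gamma_k\setminus\Gamma$ contains no bad block and every block of $\Gamma_k\setminus\Gamma_1$ is regular.

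Call a nonempty union of cores $\Gamma$ *removable* if the labels on $\Gamma_k\setminus\Gamma_1$ extend to a locally constant function $\nu$ on the complement of $\Gamma_1$. Locally constant means equal on adjacent blocks.

**Lemma 6.** *There is a $k$ with the following property. For every $\Lambda>0$, if $\epsilon$ and $T/\epsilon^2$ are small enough, then every set $\Gamma$ satisfies*

$$
\mathbb E\langle\mathbf 1\{\Gamma\text{ is removable}\}\rangle\le e^{-\Lambda|\Gamma|}.
$$

*Proof.* Fix $\nu$ and a configuration $\sigma$ for which $\Gamma$ is removable with this extension.

*Choice of a shell.* We have $D(\Gamma)\ge\zeta|\Gamma|$, and the other blocks of $\Gamma_k$ are not bad. So

$$
D(\Gamma_k)\le[1+(2k+1)^3]\,D(\Gamma).
$$

Let $\beta\in(0,1)$ be a small constant, and choose $k$ with $(1+\beta)^{\lfloor(k-1)/6\rfloor}>1+(2k+1)^3$. Then there is a $j$ with $3\le j\le k-4$ and

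$$
D(\Gamma_{j+4}\setminus\Gamma_{j-2})\le\beta D(\Gamma_{j-2}).\tag{12}
$$

Otherwise $D$ would grow by a factor $1+\beta$ at each step of $\Gamma_1,\Gamma_7,\Gamma_{13},\dots$, contradicting the previous bound.

*Removal.* Fix a pattern $n^0$, and for each pattern fix a product of reflections that maps it to $n^0$. On each block outside $\Gamma_1$, apply the symmetry assigned to the value of $\nu$. Call the result $\hat\sigma$. For $B\notin\Gamma_2$ a single symmetry acts on all of $B^+$, so $h(B)$ and $\mathcal E(B)$ are unchanged. On $\Gamma_k\setminus\Gamma_2$, Lemma 5 holds for $\hat\sigma$ with the pattern $n^0$.

Apply Lemma 4 to $\hat\sigma$ and $n^0$, with $X=\Gamma_{j+3}$ and $\chi_x=\min\{1,\operatorname{dist}(x,\Gamma_j)/R\}$. This distance is taken within the layer of $x$, and $\chi=1$ on layers that miss $\Gamma_j$. The resulting $\sigma'$ equals $\hat\sigma$ outside $\Gamma_{j+1}$, and $X'$ avoids $\Gamma_{j-1}$. Lemma 5 and (12) give

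$$
\mathcal E(\Gamma_{j+3};\sigma')\le C\beta D(\Gamma_{j-2})+Cw(\Gamma_k),
$$

where $D$ always refers to $\sigma$. The energies $h(B)$ of $\sigma$ and $\sigma'$ agree outside $\Gamma_{j+2}$. Using Lemma 3 for both configurations, and (12) again, we find

$$
\mathcal H(\sigma)-\mathcal H(\sigma')\ge(1-C\eta-C\beta)D(\Gamma_{j-2})-Cw(\Gamma_k)\ge\frac\zeta2|\Gamma|-C_1w(\Gamma_k).\tag{13}
$$

The constants do not depend on $\beta$ or $k$. We fix $\beta$ so that the last inequality holds for small $\epsilon$, and this fixes $k$.

*Probability.* Suppose that $C_1w(\Gamma_k)\le\zeta|\Gamma|/4$. By (13), $\mathcal H(\sigma)$ exceeds by at least $\zeta|\Gamma|/4$ the minimum of $\mathcal H$ over the spins in $\Gamma_k$, taken with the reflected spins outside. Integrate first over the spins in $\Gamma_k$ and apply (10). Then integrate over the spins outside, whose measure is preserved by the reflections. The thermal probability of the event with this $\nu$ is at most

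$$
\exp\Big[-\frac{(\zeta/4-Ck^3\vartheta)|\Gamma|}{T}\Big]\le e^{-\zeta|\Gamma|/8T}
$$

when $\epsilon$ and $T/\epsilon^2$ are small. There are at most $4^{|\Gamma_2|}\le4^{125|\Gamma|}$ choices of $\nu$.

By Lemma 2(c), the probability that the ions violate our supposition is at most $2^{(2k+1)^3|\Gamma|}e^{-\lambda\zeta|\Gamma|/4C_1}$. Choosing $\lambda$ large, and then $\epsilon$ and $T/\epsilon^2$ small, proves the lemma. ∎

It remains to pass from Lemma 6 to a single pattern on the whole torus. Let $L'$ be the number of blocks along an in-plane axis. Call a contour *small* if it fits in a cube of $L'/2$ blocks on a side, and *large* otherwise.

We use the following fact [9, Lemma 2]. In a graph whose cycle space is generated by triangles, the vertices adjacent to a connected set form a connected set within each component of its complement. This applies to $\mathbb Z^3$ with our adjacency, and hence to small contours. The blocks adjacent to a contour are regular. By Lemma 5, those in any one component of the complement of a small contour share a label. Extending that label over the component shows that the core of every small contour is removable.

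The *hull* of a small contour is its union with the components it encloses. Two hulls are either nested or neither overlap nor touch, and no hull meets or touches a large contour. Give each maximal hull the label of its outer boundary, and keep the labels of the regular blocks elsewhere. The resulting function is locally constant outside $\Gamma_1$, where $\Gamma$ is the union of the cores of all large contours. Thus $\Gamma$ is removable if it is nonempty. If it is empty, all blocks outside the hulls have the same label.

A core is connected by steps of length at most $2k+1$. So at most $C_k^m$ cores of $m$ blocks have a hull containing a given block, where $C_k$ depends only on $k$. A large core has at least $L'/(4k+2)$ blocks, which exceeds $\ln N$ for large $L$. The choice of its position therefore costs at most a factor $e$ per block. After enlarging $C_k$, there are at most $C_k^m$ unions of large cores with $m$ blocks in total.

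By Lemma 6, the probability that a given block lies in a hull and the probability that a large contour exists are each at most $\sum_{m\ge1}(C_ke^{-\Lambda})^m$. Lemma 5 now gives, for large $L$,

$$
\mathbb E\Big\langle\min_n\frac1N\sum_x|\sigma_x-n_z|^2\Big\rangle\le C\zeta+8\sum_{m\ge1}(C_ke^{-\Lambda})^m.
$$

Choose $\zeta$ small and then $\Lambda$ large, so that the right side is at most $\alpha$. Lemma 6 supplies $\epsilon_0$ and $t_0$. ∎

## 4. Discussion

We first consider the dependence on the Mn concentration. For isotropic spins, Theorem 1 gives the G-type pattern, the double-$\boldsymbol q$ pattern and the C-type pattern in turn as $p$ increases. To leading order, the boundaries are

$$
p_\pm=p_*\pm\frac{\epsilon\ln(1/\epsilon)}{2\pi}.
$$

At $p=p_*$ adjacent layers are perpendicular, as found numerically near this concentration in [2]. The mean-field free energy of [2], their equation (27), gives $\cos\theta\simeq4\sqrt2\,(p-p_*)/\epsilon$ at $T=0$. The true window is wider by the factor $4\sqrt2\,g$, which diverges as $\epsilon\to0$. The logarithm comes from the response of a layer at all wavelengths up to $\kappa^{-1/2}$, which a local susceptibility omits.

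Equation (4) separates the two causes of the order at $\delta=0$. The first term fixes the angle between adjacent layers, but leaves each layer free to rotate about its neighbor. The last term removes this freedom and aligns next-nearest layers. Its coefficient $c$ is the covariance of two bonds sharing an ion, and it would vanish for independent bonds. This confirms the role assigned to site randomness in [2].

Our results have three limitations.

1. They require small $\epsilon$, and the error bounds decrease only as powers of $1/\ln(1/\epsilon)$. They do not cover the value $\epsilon=1$ used in the simulations.
2. They require $T\ll\epsilon^2$, so they say nothing about the two thermal transitions seen in [1, 2].
3. At $\delta=0$ we obtain the integrated intensities, but we do not prove that the peaks are infinitely sharp at fixed $\epsilon$. Our estimates do not exclude a very slow rotation of the pattern. Spirals induced by dilute frustrating bonds are known in a related layered model [10].

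The third point would require continuous symmetry breaking without translation invariance. This has been proved on the Nishimori line [11] and for certain quantum models [12], but neither result covers (1). Theorem 2 avoids the difficulty with an anisotropy that may be an arbitrarily small fraction of the ordering energy. By (3), this anisotropy narrows the double-$\boldsymbol q$ window, and the isotropic angle is recovered as $\delta\to0$.

## 5. Conclusion

We have proved that site-random interlayer exchange produces double-$\boldsymbol q$ order in a weakly coupled stack of nearest-neighbor Heisenberg layers at low temperature. For isotropic spins we have obtained the limiting correlation function at every concentration, and with it the angle between layers and both phase boundaries. With a weak biaxial anisotropy, we have shown that Bragg peaks at $(\pi\pi\pi)$ and $(\pi\pi0)$ coexist in the thermodynamic limit at positive temperature. Their weights approach $\sin^2(\theta/2)$ and $\cos^2(\theta/2)$.
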